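\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}
\newtheorem{definition}[lemma]{DEFINITION}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\X}{\mathfrak X}
\newcommand{\E}{\mathcal E}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{The capacity determines a Hunt process\\ up to time change and time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\X$ be a Hunt process on a locally compact space $X$ such that its excessive functions form a balayage space and points are polar. The capacity of a set is the infimum of the masses of the excessive functions which majorize its indicator function. Neither a time change nor a time reversal affects it.

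We prove that there is no further ambiguity: Every process of this kind with the same capacity is, up to a time change, $\X$ itself or a dual of $\X$. The only proviso is that $X$ cannot be cut into two parts such that $\X$ forgets its position whenever it passes from one to the other. This always holds for diffusions on connected spaces and for L\'evy processes. If cuts are allowed, equality of the capacities is equivalent to equality of certain determinants of the two Green functions. We do not assume symmetry, duality or Hunt's hypothesis (H). Without symmetry, the capacity was previously known to determine the symmetric part of the Green function.

The proof has three steps:

1. Repeated differentiation of the capacity yields all moments of the occupation measure, that is, sums over paths.

2. Insertion of an almost critical potential on a small set turns sums over paths into sums over cycles, and hence into principal minors.

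3. Random sampling reduces the remaining problem to finite matrices.

As a consequence, a process without cuts is determined, up to a time change, by its hitting probabilities from a single starting point from which all open sets can be reached.
\end{abstract}

\section{Main result}\label{sec-main}

Let $X\ne\emptyset$ be a second countable locally compact space and let $\X$ be a Hunt process on $X$ with lifetime $\zeta$ and transition kernels $P_t$. We write $\E$ for the cone of its Borel measurable excessive functions. For a Borel set $B$, let
\begin{equation*}
D_B:=\inf\{t\ge 0\colon X_t\in B\},\qquad T_B:=\inf\{t>0\colon X_t\in B\},
\end{equation*}
\begin{equation*}
P_Bf(x):=E^x(f\circ X_{D_B};\,D_B<\infty)\und p_B:=P_B1.
\end{equation*}
Throughout the paper, $\X$ is \emph{nice} in the sense of Hansen and Netuka \cite{HN}:
\begin{itemize}
\item[(C)] Each function in $\E$ is a supremum of continuous real functions in $\E$.
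\item[(S)] If $x\ne y$ and $\gamma>0$, then $w(x)\ne\gamma w(y)$ for some $w\in\E$.
\item[(T)] Some quotient of two strictly positive continuous real functions in $\E$ vanishes at infinity.
\end{itemize}
So $(X,\E)$ is a balayage space. In addition, we suppose that points are polar:
\begin{itemize}
\item[(P)] $P^x[T_{\{y\}}<\infty]=0$ for all $x,y\in X$.
\end{itemize}

By \cite{HN}, the infimum of the excessive majorants of a positive Borel function can be computed from the process by stopping. We are interested in the opposite direction. Can the process be recovered from such infima, if we are told only one number for each compact set?

A \emph{weight} is an additive, positively homogeneous map $\ell\colon\E\to[0,\infty]$ such that $\ell(w)>0$ for $w\ne0$, $\ell(w_n)\uparrow\ell(w)$ whenever $w_n\uparrow w$, and the \emph{capacity}
\begin{equation}\label{cap}
c(B):=\inf\{\ell(w)\colon w\in\E,\ w\ge 1\mbox{ on }B\},\qquad B\subset X,
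\end{equation}
is finite on compact sets. If $\ell$ assigns to the Green potential of a measure the total mass of this measure, we get the usual capacities (Newtonian, Riesz, thermal, and so on). If $\ell(w)=w(o)$ for a point $o$, then $c(B)=p_B(o)$ is the probability that the process starting at $o$ visits the Borel set $B$.

From now on we fix a weight $\ell$ and a second pair $(\X',\ell')$ with the same properties on the same space $X$. Objects belonging to the second pair carry a prime.

\begin{definition}
A \emph{clock} for $(\X,\ell)$ is a continuous additive functional $A$, strictly increasing on $[0,\zeta)$, such that the kernel $V$ and the measure $\kappa$ given by
\begin{equation*}
Vf(x):=E^x\int_0^\infty f\circ X_t\,dA_t\und \kappa(f):=\ell(Vf)
\end{equation*}
are bounded and finite, respectively. A \emph{common clock} consists of clocks $A$ for $(\X,\ell)$ and $A'$ for $(\X',\ell')$ such that $\kappa=\kappa'$.
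\end{definition}

Of course, $V$ is the potential kernel of the process time changed by $A$. If $\kappa(B)=0$, then $V1_B=0$. So there is a Borel function $G\colon X\times X\to[0,\infty)$, the \emph{Green function}, such that
\begin{equation*}
V(x,dy)=G(x,y)\,\kappa(dy)\qquad\mbox{ for every }x\in X.
\end{equation*}

\begin{definition}
A \emph{cut} for $\X$ is a partition of $X$ into non-empty finely open Borel sets $X_1,X_2$ such that the measures $P_{X_2}(x,\cdot)$, $x\in X_1$, are multiples of one measure, and the measures $P_{X_1}(x,\cdot)$, $x\in X_2$, are multiples of one measure.
\end{definition}

There is no cut if $X$ is connected and $\X$ has continuous paths, or if $\X$ is a L\'evy process on $\real^d$ (Proposition \ref{no-cut}). Our main result is the following.

\begin{theorem}\label{main}
If $\X$ has no cut, the following statements are equivalent:
\begin{itemize}
\item[\rm (1)] $c(K)=c'(K)$ for every compact $K$ in $X$.
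\item[\rm (2)] There is a common clock such that
\begin{equation}\label{same}
G'(x,y)=G(x,y)\qquad\mbox{for $\kappa^2$-a.e.\ }(x,y)
\end{equation}
or
\begin{equation}\label{dual}
G'(x,y)=G(y,x)\qquad\mbox{for $\kappa^2$-a.e.\ }(x,y).
\end{equation}
\end{itemize}
If they hold, then every common clock satisfies {\rm(\ref{same})} or {\rm(\ref{dual})}. In the case {\rm(\ref{same})}, we have $V'=V$, $\E'=\E$ and $\ell'=\ell$, so that $\X'$ is a time change of $\X$. In the case {\rm(\ref{dual})}, the time changed processes are in duality with respect to $\kappa$.
\end{theorem}

Neither (P) nor the absence of cuts can be omitted (Examples \ref{ex-points} and \ref{ex-cut}). In the presence of a cut it may be possible to reverse time on only one side of it. Nevertheless, there is a necessary and sufficient condition which covers all cases. For $x=(x_1,\dots,x_n)\in X^n$, let
\begin{equation*}
\Gamma(x):=\begin{pmatrix}
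0&1&1&\cdots&1\\
1&0&G(x_1,x_2)&\cdots&G(x_1,x_n)\\
1&G(x_2,x_1)&0&\cdots&G(x_2,x_n)\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
1&G(x_n,x_1)&G(x_n,x_2)&\cdots&0
\end{pmatrix},
\end{equation*}
with rows and columns numbered $0,1,\dots,n$.

\begin{theorem}\label{general}
Whether or not there are cuts, the following are equivalent:
\begin{itemize}
\item[\rm (1)] $c(K)=c'(K)$ for every compact $K$ in $X$.
\item[\rm (2)] There is a common clock such that, for every $n\in\nat$ and $\kappa^n$-a.e.\ $x\in X^n$, corresponding principal minors of $\Gamma(x)$ and $\Gamma'(x)$ are equal.
\end{itemize}
If they hold, then every common clock has the property in {\rm(2)}, and
\begin{equation}\label{pairs}
\{G'(x,y),G'(y,x)\}=\{G(x,y),G(y,x)\}\qquad\mbox{for $\kappa^2$-a.e.\ }(x,y).
\end{equation}
\end{theorem}

In particular, if the capacities agree and $G$ is symmetric, then (\ref{same}) holds without any assumption on cuts.

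These results continue a line of uniqueness theorems. By Blumenthal, Getoor and McKean \cite{BGM}, the hitting distributions from all starting points determine a process up to a time change. Glover \cite{Gl} showed that, for transient processes, the hitting probabilities from all starting points suffice. The idea of recovering a Green function by differentiating the capacity is due to Choquet \cite{Ch}, and Glover, Hansen and Rao \cite{GHR} proved a uniqueness theorem for \emph{symmetric} processes with equal capacities. The closest earlier result is that of Fitzsimmons \cite{Fi}. He considers two pairs of transient standard processes in weak duality such that points are polar and semipolar sets have capacity zero. He proves that, if the capacities agree, then, after a time change, the \emph{sum} of the potential kernel and its dual is the same for both pairs. In our notation this is
\begin{equation}\label{sum}
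G'(x,y)+G'(y,x)=G(x,y)+G(y,x).
\end{equation}
The identity (\ref{sum}) settles the symmetric case. In general, it leaves room for infinite-dimensional families of processes, even among L\'evy processes (Example \ref{ex-sum}). We need neither a dual process nor a hypothesis on semipolar sets, so that, for instance, the heat equation is included. On the other hand, nice processes have a reference measure, which is not required in \cite{Fi}.

The new points of our proof are
\begin{itemize}
\item a differentiation of the capacity which can be iterated and which uses only the strong Markov property in the forward direction,
\item the use of a small set with prescribed scattering length, which acts like a point that the process may visit repeatedly,
\item the identification of cuts as the only obstruction to applying Loewy's theorem on principal minors \cite{Lo} to a random sample of points.
\end{itemize}

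Let us state two consequences. The first one says that the law of the range from a single starting point determines the process, although the range carries no information on the order of the visits.

\begin{corollary}\label{one-point}
Suppose that $\X$ has no cut, and let $o\in X$ be such that $p_W(o)>0$ for every open $W\ne\emptyset$. If
\begin{equation*}
P^o[D_K<\infty]=P'^{\,o}[D_K<\infty]\qquad\mbox{for every compact $K$ in $X$},
\end{equation*}
then $\X'$ is a time change of $\X$.
\end{corollary}

\begin{corollary}\label{levy}
Let $Y,Y'$ be L\'evy processes on $\real^d$ with absolutely continuous resolvents and polar points, and let $q>0$. Then their $q$-capacities $q\int E^x(e^{-qD_K})\,dx$ agree for all compacts $K$ if and only if $Y'$ has the law of $Y$ or of $-Y$.
\end{corollary}

After some preliminaries in Section \ref{sec-prelim}, we construct a common clock in Section \ref{sec-clock}. In Section \ref{sec-moments} we recover the moments of the occupation measure from the capacity. Theorem \ref{general} is proved in Section \ref{sec-general}, and Theorem \ref{main} in Section \ref{sec-rigid}. Section \ref{sec-appl} contains the proofs of the corollaries and the examples.

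\section{Preliminaries}\label{sec-prelim}

We shall freely use basic facts on Hunt processes and balayage spaces; see \cite{BG,BH} and the summary in \cite[Section 2]{HN}. In particular, functions in $\E$ are lower semicontinuous and finely continuous. For every Borel set $B$ and $w\in\E$,
\begin{equation}\label{red}
P_Bw=\inf\{v\in\E\colon v\ge w\mbox{ on }B\}.
\end{equation}
This function is Borel measurable, and it belongs to $\E$ if $B$ is finely open. Almost surely on $[D_B<\infty]$, the point $X_{D_B}$ lies in the fine closure of $B$. The supremum norm is denoted by $\|\cdot\|$.

\begin{lemma}\label{small}
Let $K$ be compact, $y\in X\setminus K$ and $\ve>0$. Then $y$ has an open neighborhood $W$ such that $p_W\le\ve$ on $K$.
\end{lemma}

\begin{proof}
Let $(W_n)$ be a decreasing base of relatively compact open neighborhoods of $y$ with $\overline W_1\cap K=\emptyset$. The functions $p_{W_n}$ are harmonic, and hence continuous, outside $\overline W_1$; see \cite[VI.2.6]{BH}. Let $z\in K$ and $\delta>0$. By (P) and (\ref{red}), there is $w\in\E$ with $w(y)\ge1$ and $w(z)<\delta$. If $n$ is large, then $W_n\subset\{w>1/2\}$, whence $p_{W_n}(z)\le 2w(z)<2\delta$. It remains to apply Dini's lemma.
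\end{proof}

By lower semicontinuity, $c(B)$ is the infimum of the capacities of the open sets containing $B$. If $W$ is open and $(W_n)$ is an exhaustion of $W$ by open sets with compact closure in $W$, then $c(W_n)=\ell(p_{W_n})\uparrow\ell(p_W)=c(W)$. So $c=c'$ on all sets as soon as this holds on all compact sets, or on all relatively compact open sets.

Locally, every capacity is a hitting probability for a finite initial measure.

\begin{lemma}\label{local}
For every relatively compact open set $W$, there is a finite measure $\nu=\nu_W$ such that $\int w\,d\nu=\ell(P_Ww)$ for all $w\in\E$. It satisfies
\begin{equation}\label{c-nu}
c(B)=\int p_B\,d\nu=P^\nu[D_B<\infty]\qquad\mbox{for every Borel set }B\subset W.
\end{equation}
\end{lemma}

\begin{proof}
On the function cone of continuous real potentials, $w\mapsto\ell(P_Ww)$ is additive, positively homogeneous, increasing and finite, since $P_Ww\le(\sup_Ww)\,p_W$. So it is given by a measure $\nu$; see \cite[I.1.4]{BH}. By increasing limits, the formula extends to $\E$, and $\nu(X)=c(W)<\infty$.

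If $w\in\E$ and $w\ge1$ on $B$, then $P_Ww\le w$ has the same properties. Therefore $c(B)=\inf\{\int w\,d\nu\colon w\in\E,\ w\ge p_B\}$. By \cite[Theorem 1.1]{HN}, the integral of a Borel measurable infimum of excessive functions with respect to a finite measure is the infimum of the integrals of its excessive majorants. Applying this to $p_B$ we get (\ref{c-nu}).
\end{proof}

The potential kernel $U:=\int_0^\infty P_t\,dt$ is proper. Indeed, take functions $w_n\le1$ in $\E$ which separate points and include $1$ and all $w_n\wedge r$, $r>0$ rational. Then $g:=\sum_{n\ge1}2^{-n}(w_n-P_1w_n)$ satisfies $Ug\le1$. If $g(x)=0$, then $w_n\circ X_1=w_n(x)$ $P^x$-a.s.\ for every $n$, contradicting (P). So $g>0$.

Let $m(f):=\ell(Uf)$. Since $U(g1_W)\le p_W$ for open $W$, the measure $m$ is $\sigma$-finite. It is excessive, and $m(B)=0$ if and only if $U1_B=0$. So $m$ is a reference measure. Hence all excessive functions are Borel measurable, $m$-polar sets are polar, and $m$-semipolar sets are semipolar. Every $w\in\E$ being an increasing limit of potentials, $\ell$ is the energy functional of $m$. So the Revuz measure of a continuous additive functional $A$ with respect to $m$ is $f\mapsto\ell(E^{\displaystyle\cdot}\int_0^\infty f\circ X_t\,dA_t)$; see \cite{Ge}. We need the following form of the Revuz correspondence, which holds without duality (see \cite{FG}, and also \cite{BB}).

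\begin{theorem}\label{revuz}
If a finite measure $\mu$ charges no semipolar set, there is a continuous additive functional with bounded potential whose Revuz measure is $h\mu$, where $0<h\le1$.
\end{theorem}

(In \cite{FG} one obtains a functional with Revuz measure $\mu$, defined for starting points outside a polar set. Its potential $w$ is finite outside a polar set. Integrating $h:=\sum_{n\ge1}2^{-n}n^{-1}1_{\{w\le n\}}$ we get a functional $A$ with potential at most $1$, which extends to the exceptional starting points by $A_t:=\lim_{s\downarrow0}A_{t-s}\circ\theta_s$.)

For the remainder of this section, let $A$ be a clock. The time change by $A$ does not alter $\E$. So every $w\in\E$ is an increasing limit of potentials $Vf_n$, and hence, by (S),
\begin{equation}\label{separate}
V(x,\cdot)\ne V(y,\cdot),\qquad\mbox{whenever }x\ne y.
\end{equation}
The measure $\kappa$ has no atoms, by (P), and charges every non-empty finely open Borel set. We define the occupation measures
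\begin{equation*}
L_t(B):=\int_0^t1_B\circ X_s\,dA_s\und L:=L_\infty,
\end{equation*}
and the \emph{path sums}
\begin{equation*}
H_n(x_1,\dots,x_n):=\sum_\pi G(x_{\pi(1)},x_{\pi(2)})\cdots G(x_{\pi(n-1)},x_{\pi(n)}),
\end{equation*}
where $\pi$ runs through all permutations of $\{1,\dots,n\}$ and $H_1:=1$. Let $W$ and $\nu$ be as in Lemma \ref{local}. If $f$ vanishes outside $W$, then $P_WVf=Vf$. So the measure $\nu V$ coincides with $\kappa$ on $W$, and Kac's moment formula reads
\begin{equation}\label{kac}
E^\nu\bigl(L(B_1)\cdots L(B_n)\bigr)=\int_{B_1\times\dots\times B_n}H_n\,d\kappa^n
\end{equation}
for Borel sets $B_1,\dots,B_n\subset W$. Similarly, $E^x(A_\infty^n)\le n!\,\|V1\|^n$ for every $x\in X$.

Given a Borel set $B$, let
\begin{equation*}
S_B:=\inf\{t\colon L_t(B)>0\}\und B^\ast:=\{x\in X\colon S_B=0\ P^x\mbox{-a.s.}\}.
\end{equation*}
Then $B^\ast$ is a finely closed Borel set, $\kappa(B\setminus B^\ast)=0$ and $S_B=D_{B^\ast}$ almost surely; see \cite[Section V.3]{BG}. The set $B^\ast$ does not change if $B$ is modified on a $\kappa$-null set. So it is contained in the fine closure of every Borel subset of $B$ having full measure in $B$. We call $B$ \emph{thick} if $B\subset B^\ast$. In this case $D_B=S_B$ almost surely. Open sets are thick.

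\begin{lemma}\label{approx}
Let $B$ be a Borel set and let $w\ge0$ be bounded and continuous. Then there are bounded Borel functions $f_k$, vanishing outside $B$, such that $Vf_k\to P_{B^\ast}w$ pointwise and boundedly. If $w=1$, we may take $f_k\ge0$.

In particular, if $B$ is thick, $\sigma,\nu$ are finite measures and $a\,\nu V\le\sigma V\le b\,\nu V$ on $B$, then
\begin{equation}\label{domination}
a\int p_B\,d\nu\le\int p_B\,d\sigma\le b\int p_B\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $v_k(x):=E^x\int_0^\infty w\circ X_t\;ke^{-kL_t(B)}\,dL_t(B)$. Then $0\le v_k\le\|w\|$ and, by the right continuity of the paths, $v_k(x)\to E^x(w\circ X_{S_B};S_B<\infty)$. By the Markov property,
\begin{equation*}
V(k1_Bv_k)(x)=E^x\int_0^\infty w\circ X_t\;k\bigl(1-e^{-kL_t(B)}\bigr)\,dL_t(B)=V(k1_Bw)(x)-v_k(x).
\end{equation*}
So we may take $f_k:=k1_B(w-v_k)$. For (\ref{domination}), let $w=1$ and integrate $Vf_k$ with respect to $\sigma$ and $\nu$.
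\end{proof}

\section{A common clock}\label{sec-clock}

The measures $m$ and $m'$ may be mutually singular, even if $\X'$ is a time change of $\X$. To compare them we use, as in \cite{HN}, sets for which the expected number of visits is finite.

\begin{lemma}\label{semipolar}
If $c=c'$, then $m$ charges no set which is semipolar for $\X'$.
\end{lemma}

\begin{proof}
It suffices to consider a Borel set $F$ which is totally thin for $\X'$, that is, $T_F>0$ $P'^{\,x}$-a.s.\ for every $x$. If $x\in F$, $t>0$ and $W$ is an open neighborhood of $x$, then
\begin{equation*}
P'^{\,x}[T_{F\cap W}<\infty]\le P'^{\,x}[T_F\le t]+P'_t\,p'_W(x).
\end{equation*}
The first term on the right is small if $t$ is small. For fixed $t$, the second tends to $0$ as $W$ shrinks to $x$, by (P) and Lemma \ref{small}. So $F$ is the union of the sets
\begin{equation*}
F_W:=\{x\in F\cap W\colon P'^{\,x}[T_{F\cap W}<\infty]\le1/2\},
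\end{equation*}
where $W$ runs through a countable base of relatively compact open sets.

Let us fix $W$ and take $\nu,\nu'$ from Lemma \ref{local}. The Borel set $F_W$ is totally thin, hence finely closed, for $\X'$. So the visits of $\X'$ to $F_W$ occur at successive hitting times, and each is followed by another one with probability at most $1/2$. Their expected number is therefore at most $2$. Thus, for every partition of $F_W$ into Borel sets $B_1,\dots,B_k$,
\begin{equation*}
\sum\nolimits_jP^\nu[D_{B_j}<\infty]=\sum\nolimits_jc(B_j)=\sum\nolimits_jc'(B_j)\le2\nu'(X).
\end{equation*}
Along a refining sequence of partitions with mesh tending to $0$, the left side increases to the $P^\nu$-integral of the number of points of $F_W$ visited by $\X$. So this number is $P^\nu$-a.s.\ finite.

By (P) and the Markov property, $P^\nu[X_s=X_t\in X]=0$ for $s<t$. By Fubini's theorem, almost surely there is no point at which $\X$ spends a positive amount of time. Hence $m(F_W)=\int U1_{F_W}\,d\nu=0$.
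\end{proof}

\begin{proposition}\label{clock}
If $c=c'$, then there exists a common clock.
\end{proposition}

\begin{proof}
Let $\mu$ be a finite measure equivalent to $m+m'$. A process spends no time in its own semipolar sets. So, by Lemma \ref{semipolar} and its counterpart for $m'$, the measure $\mu$ charges no set which is semipolar for one of the two processes.

Let $A^0_t$ be the sum of $\int_0^tg\circ X_s\,ds$, where $g>0$ and $Ug\le1$, and the functional given by Theorem \ref{revuz}. Then $A^0$ is strictly increasing on $[0,\zeta)$, its potential is bounded, and its Revuz measure $\kappa_0$ is $\sigma$-finite and equivalent to $\mu$. In the same way we obtain $A'^{\,0}$ and $\kappa_0'$. We may write $\kappa:=\mu\wedge\kappa_0\wedge\kappa_0'=h\kappa_0=h'\kappa_0'$ with Borel functions $h,h'$ having values in $(0,1]$. Then $\int_0^th\circ X_s\,dA^0_s$ and $\int_0^th'\circ X'_s\,dA'^{\,0}_s$ form a common clock.
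\end{proof}

\section{Moments of the occupation measure}\label{sec-moments}

In this section we suppose that $c=c'$ and fix an arbitrary common clock. Our aim is the following result. For $n=2$ it is the identity (\ref{sum}).

\begin{theorem}\label{paths}
For every $n\in\nat$, $H_n=H_n'$ $\kappa^n$-almost everywhere.
\end{theorem}

The proof rests on a lemma which allows us to replace the event of visiting a set by the time spent in it. Let $W$ be relatively compact and open, let $\nu,\nu'$ be given by Lemma \ref{local}, and let $K_0,K$ be disjoint compacts in $W$. Further, let $n\ge0$ and let $B_1,\dots,B_n$ be Borel sets in $K_0$. For each $i$, we make one of the two choices
\begin{equation*}
Y^i_t:=L_t(B_i)\qquad\mbox{or}\qquad Y^i_t:=1_{[D_{B_i}\le t]},\qquad 0\le t<\infty.
\end{equation*}
Let $Y^i_\infty:=\lim_{t\to\infty}Y_t^i$ and $Z:=\prod_iY^i_\infty$. The same choices for $\X'$ define $Z'$.

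\begin{lemma}\label{diff}
If $E^\nu(Z;D_B<\infty)=E'^{\,\nu'}(Z';D_B<\infty)$ for all Borel sets $B\subset K$, then $E^\nu(Z\,L(B))=E'^{\,\nu'}(Z'L'(B))$ for all Borel sets $B\subset K$.
\end{lemma}

\begin{proof}
1. For $I\subset\{1,\dots,n\}$, let $Z^I_t:=\prod_{i\in I}Y^i_t$ and $Z^I_{0-}:=0$. For every $t\ge0$,
\begin{equation*}
Y^i_\infty=Y^i_t+Y^i_\infty\circ\theta_t-e_i\,Y^i_t\cdot Y^i_\infty\circ\theta_t,
\end{equation*}
where $e_i=0$ for the first choice and $e_i=1$ for the second. Multiplying out we obtain
\begin{equation}\label{split}
Z=\sum\nolimits_{I,J}e_{IJ}\,Z^I_t\cdot Z^J_\infty\circ\theta_t
\end{equation}
with coefficients $e_{IJ}\in\{-1,0,1\}$. There is an analogous formula for every $Z^I_\infty$.

The functions $u_J(x):=E^x(Z^J_\infty)$ are bounded. Moreover, $Z^J_\infty\circ\theta_t\le Z^J_\infty$, with equality for $t<D_{K_0}$. So $u_J$ is supermedian and coincides with its excessive regularization on $X\setminus K_0$. In particular, it is Borel measurable and finely continuous there.

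We define finite measures $\sigma_I$ by
\begin{equation*}
\sigma_I(f):=E^\nu\int_{[0,\infty)}f\circ X_s\,dZ^I_s.
\end{equation*}
Then $\sigma_\emptyset=\nu$, and for $I\ne\emptyset$ the random measure $dZ^I_s$ is carried by $\{s\colon X_s\in K_0\}$. Let $\psi_I$ be a real Borel density of $\sigma_IV$ with respect to $\kappa$. By Fubini's theorem and the strong Markov property, for Borel functions $f\ge0$,
\begin{equation*}
E^\nu\int_0^\infty Z^I_t\,f\circ X_t\,dA_t=\sigma_I(Vf)=\int f\psi_I\,d\kappa.
\end{equation*}
Together with (\ref{split}) this shows that, for all Borel sets $B\subset K$,
\begin{equation}\label{density}
E^\nu(Z\,L(B))=\int_B\psi\,d\kappa,\qquad\mbox{where }\psi:=\sum\nolimits_{I,J}e_{IJ}\,\psi_Iu_J.
\end{equation}

2. We have to prove that $\psi=\psi'$ $\kappa$-a.e.\ on $K$. Suppose the contrary. Then there are $\delta>0$ and a Borel set $F\subset K$ with $\kappa(F)>0$ on which $|\psi-\psi'|\ge\delta$ and all $\psi_I,\psi_I'$ are at most $1/\delta$.

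Let $\ve\in(0,1)$. By Lemma \ref{small}, $F$ is a finite union of Borel sets $B$ such that $p_B\le\ve$ and $p'_B\le\ve$ on $K_0$, and each of the functions $\psi_I,\psi'_I,u_J,u'_J$ has oscillation at most $\ve$ on $B$. We fix one with $\kappa(B)>0$. Removing a $\kappa$-null set we may assume that $B$ is thick for both processes. Since $\kappa(B)=\int V1_B\,d\nu\le\|V1\|\,c(B)$, we know that $c(B)>0$.

Let $y\in B$, $D:=D_B$ and $a_I:=E^\nu(Z^I_D;D<\infty)$. In the following, the constants implied by the symbol $O$ depend only on $n$, $\delta$, $\|V1\|$ and $\|V'1\|$. By (\ref{domination}) and (\ref{c-nu}),
\begin{equation}\label{est-1}
\sigma_I(p_B)=\bigl(\psi_I(y)+O(\ve)\bigr)\,c(B).
\end{equation}
If $s\le D$, then $D=s+D\circ\theta_s$. So, by the strong Markov property, the times $s\le D$ contribute exactly $a_I$ to $\sigma_I(p_B)$. The times $s>D$ contribute nothing if $I=\emptyset$, and otherwise at most $\ve E^\nu(Z^I_\infty;D<\infty)$. By the analogue of (\ref{split}) for $Z^I_\infty$, applied at the time $D$, the last expectation is $O(\sum_Ja_J)$. Hence
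\begin{equation}\label{est-2}
a_I\le\sigma_I(p_B)\le a_I+O(\ve)\sum\nolimits_Ja_J.
\end{equation}
From (\ref{est-1}) and (\ref{est-2}) we first get $a_J=O(c(B))$ for every $J$, and then $a_I=(\psi_I(y)+O(\ve))\,c(B)$.

Finally, $X_D$ lies in the fine closure of $B$, which is contained in $K$. Therefore $|u_J\circ X_D-u_J(y)|\le\ve$ almost surely on $[D<\infty]$, and (\ref{split}) yields
\begin{equation*}
E^\nu(Z;D<\infty)=\sum\nolimits_{I,J}e_{IJ}\,E^\nu(Z^I_D\,u_J\circ X_D;D<\infty)=\bigl(\psi(y)+O(\ve)\bigr)\,c(B).
\end{equation*}
The same holds for $\X'$. By our hypothesis and $c'(B)=c(B)>0$, we conclude that $\delta\le|\psi(y)-\psi'(y)|=O(\ve)$. This is false if $\ve$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
Let $K_1,\dots,K_n$ be pairwise disjoint compacts, contained in a relatively compact open set $W$. We claim that, for $0\le k\le n$ and all Borel sets $B_i\subset K_i$, the number
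\begin{equation*}
E^\nu\Bigl(\prod\nolimits_{i\le k}L(B_i)\cdot\prod\nolimits_{i>k}1_{[D_{B_i}<\infty]}\Bigr)
\end{equation*}
is the same for both processes. For $k=0$ it equals $\sum_{I\ne\emptyset}(-1)^{|I|+1}c(\bigcup_{i\in I}B_i)$, by (\ref{c-nu}). The step from $k-1$ to $k$ is Lemma \ref{diff} with $K:=K_k$ and $K_0:=\bigcup_{i\ne k}K_i$.

Taking $k=n$ we see, by (\ref{kac}), that $H_n=H_n'$ almost everywhere on $K_1\times\dots\times K_n$. Since $\kappa$ has no atoms, countably many of these products cover $X^n$ up to a null set.
\end{proof}

\section{The general case}\label{sec-general}

For $n\ge2$, we introduce the \emph{cycle sums}
\begin{equation*}
C_n(x_1,\dots,x_n):=\sum_\gamma\prod_{i=1}^nG(x_i,x_{\gamma(i)}),
\end{equation*}
where $\gamma$ runs through the permutations of $\{1,\dots,n\}$ which consist of one cycle. Both $H_n$ and $C_n$ are symmetric functions, and we shall drop the index when convenient.

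\begin{theorem}\label{cycles}
Suppose that, for some common clock, $H_n=H_n'$ almost everywhere for every $n\in\nat$. Then $C_n=C_n'$ almost everywhere for every $n\ge2$.
\end{theorem}

A cycle is a path which visits one point twice, and our processes do not return to given points. The following lemma provides a substitute. For a Borel set $B$ and $t>0$, let
\begin{equation}\label{def-F}
\Lambda_B(t):=\sum_{k\ge1}t^k\int_{B^k}G(z_1,z_2)\cdots G(z_{k-1},z_k)\,d\kappa^k(z)=\sum_{k\ge1}\frac{t^k}{k!}\int_{B^k}H_k\,d\kappa^k.
\end{equation}
Up to its sign, this is the scattering length, in the sense of Kac \cite{Ka}, of the attractive potential $-t1_B$.

\begin{lemma}\label{critical}
Every Borel set of positive $\kappa$-measure contains a Borel set $B$ such that $\Lambda_B$ attains every value in $(0,\infty)$.
\end{lemma}

\begin{proof}
The functions $r_N(x):=\int(G(x,\cdot)-N)^+\,d\kappa$ decrease to $0$ as $N\to\infty$. By Egorov's theorem, they do so uniformly on a Borel subset $B$ of the given set with $\kappa(B)>0$. Let $Tf:=1_BV(1_Bf)$.

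Clearly, $\Lambda_B(t)<\infty$ if $t\|V1\|<1$. Let us consider any $t$ with $\Lambda_B(t)<\infty$ and choose $N$ such that $tr_N\le1/2$ on $B$. The functions $u_k:=\sum_{j=0}^k(tT)^j1_B$ are bounded, and $t\int u_k\,d\kappa\uparrow\Lambda_B(t)$. So
\begin{equation*}
u_k\le1+tTu_k\le1+N\Lambda_B(t)+\|u_k\|/2.
\end{equation*}
Hence $u:=\sup_ku_k\le\beta:=2+2N\Lambda_B(t)$ and $tTu=u-1_B\le(1-1/\beta)u$. Since $1_B\le u$, it follows that $\Lambda_B(t')<\infty$ for every $t'<t/(1-1/\beta)$.

Thus $\{\Lambda_B<\infty\}$ is an \emph{open} interval $(0,t_0)$. On it the power series $\Lambda_B$ is continuous and tends to $0$ at $0$. It tends to $\infty$ at $t_0$, by monotone convergence if $t_0<\infty$, and by $\Lambda_B(t)\ge t\kappa(B)$ if $t_0=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles}]
Let $n\ge1$. By Fubini's theorem, almost every $x\in X^n$ satisfies $H_{n+k}(x,\cdot)=H'_{n+k}(x,\cdot)$ $\kappa^k$-a.e.\ for every $k\ge0$. We fix such an $x$ and define $\Phi\colon X\to\real^{4n}$ by
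\begin{equation*}
\Phi(y):=\bigl(G(x_i,y),G(y,x_i),G'(x_i,y),G'(y,x_i)\bigr)_{1\le i\le n}.
\end{equation*}
For almost every $y\in X$, the point $\Phi(y)$ belongs to the support of the image of $\kappa$ under $\Phi$. We fix such a $y$ as well.

Let $s>0$ and $\ve>0$. By Lemma \ref{critical}, there are a Borel set $B\subset\{|\Phi-\Phi(y)|<\ve\}$ and $t>0$ such that $\Lambda_B(t)=s$. By (\ref{def-F}), also $\Lambda_B'(t)=s$. By our choice of $x$, the sum
\begin{equation*}
\Sigma:=\sum_{k\ge0}\frac{t^k}{k!}\int_{B^k}H_{n+k}(x,z)\,d\kappa^k(z)
\end{equation*}
is the same for both processes.

Let us sort the terms of $\Sigma$, which are all positive, according to the order $\pi$ in which $x_1,\dots,x_n$ appear. The variables $z_j$ are distributed over $n+1$ gaps, including one at each end, and the $k!$ ways of labeling them cancel the factor $1/k!$. So $\Sigma$ is a sum over $\pi$ of products of $n+1$ factors. The factor of a gap between $x_i$ and $x_j$ is
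\begin{equation*}
G(x_i,x_j)+\sum_{k\ge1}t^k\int_{B^k}G(x_i,z_1)G(z_1,z_2)\cdots G(z_{k-1},z_k)G(z_k,x_j)\,d\kappa^k(z).
\end{equation*}
Since $\Lambda_B(t)=s$, the series is $s$ times a mean value of $G(x_i,z)G(\tilde z,x_j)$ over $(z,\tilde z)\in B^2$. Similarly, the factors of the first and the last gap are $1$ plus $s$ times a mean value of $G(\cdot,x_{\pi(1)})$ and $G(x_{\pi(n)},\cdot)$, respectively, over $B$. Hence, as $\ve\to0$ with $s$ fixed, $\Sigma$ tends to
\begin{multline*}
Q(s):=\sum_\pi\bigl(1+sG(y,x_{\pi(1)})\bigr)\bigl(1+sG(x_{\pi(n)},y)\bigr)\\
\times\prod_{i=1}^{n-1}\bigl(G(x_{\pi(i)},x_{\pi(i+1)})+sG(x_{\pi(i)},y)G(y,x_{\pi(i+1)})\bigr).
\end{multline*}
The same is true for $G'$. So the polynomials $Q$ and $Q'$ coincide.

The coefficient of $s^2$ in $Q$ is the sum of the products of $G$ along all sequences which contain every $x_i$ once and $y$ at two non-adjacent places. Such a sequence decomposes uniquely into a cycle through $y$ and the points $x_I:=(x_i)_{i\in I}$ between these two places, and a path through $y$ and the remaining points. Thus, for almost every $(x,y)$,
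\begin{equation*}
\sum_{\emptyset\ne I\subset\{1,\dots,n\}}C(x_I,y)\,H(x_{I^c},y)=\sum_{\emptyset\ne I\subset\{1,\dots,n\}}C'(x_I,y)\,H'(x_{I^c},y).
\end{equation*}
The terms with $I=\{1,\dots,n\}$ are $C_{n+1}(x,y)$ and $C'_{n+1}(x,y)$. So the proof is finished by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Decomposing permutations into cycles we see that the principal minor of $\Gamma(x)$ with index set $J$ is the sum, over all partitions of $J$ into blocks $I$ with $|I|\ge2$, of the products $\prod_I(-1)^{|I|-1}\gamma_I$. Here $\gamma_I=C(x_I)$ if $0\notin I$, and $\gamma_I=H(x_{I\setminus\{0\}})$ if $0\in I$. By induction on $|J|$, equality of all principal minors is therefore equivalent to equality of all these cycle sums and path sums.

If (1) holds, then $c=c'$, and there is a common clock by Proposition \ref{clock}. By Theorems \ref{paths} and \ref{cycles}, every common clock has the property in (2). Moreover, (\ref{pairs}) follows, since $H_2(x,y)$ and $C_2(x,y)$ are the sum and the product of $G(x,y)$ and $G(y,x)$.

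Conversely, suppose that (2) holds, and let $W$ be relatively compact and open. For some $\eta>0$, the function $z\mapsto E^\nu(1-e^{-zL(W)})$ and its counterpart for $\X'$ are holomorphic on $\{\operatorname{Re}z>-\eta\}$. By (\ref{kac}), they have the same Taylor series at $0$, so they coincide. Since $W$ is thick, their limits as $z\to+\infty$ are $c(W)$ and $c'(W)$. Thus $c=c'$.
\end{proof}

\section{The remaining part of Theorem \ref{main}}\label{sec-rigid}

We first show how cuts can be read off from the Green function of a clock.

\begin{lemma}\label{product}
Let $M$ be a Borel set and $N:=X\setminus M$ such that $\kappa(M)>0$ and $\kappa(N)>0$. Suppose that, on each of the sets $M\times N$ and $N\times M$, the function $G$ is almost everywhere of the form $a(x)b(y)$. Then $M^\ast,N^\ast$ form a cut for $\X$.
\end{lemma}

\begin{proof}
The sets $M^\ast$ and $N^\ast$ are non-empty and finely closed. Since $S_M\wedge S_N=0$, Blumenthal's zero-one law shows that $M^\ast\cup N^\ast=X$.

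By assumption, there is a probability measure $\rho_0$ on $N$ such that $Vf=\rho_0(f)\,V1_N$ $\kappa$-a.e.\ on $M$ for every bounded Borel function $f$ vanishing outside $N$. By fine continuity, this equality holds everywhere on $M^\ast$. Applying it to the functions $f_k$ of Lemma \ref{approx}, with $B:=N$, we obtain a finite measure $\rho$ such that
\begin{equation}\label{rank-one}
P_{N^\ast}(x,\cdot)=V1_N(x)\,\rho\qquad\mbox{for every }x\in M^\ast.
\end{equation}
The same holds with $M$ and $N$ interchanged.

It remains to exclude that there is a point $z\in M^\ast\cap N^\ast$. For such a point, $P_{N^\ast}(z,\cdot)$ is the Dirac measure at $z$, so that $V1_N(z)>0$ and $\rho(\{z\})>0$. By (P) and (\ref{rank-one}), $V1_N=0$ on $M^\ast\setminus\{z\}$, and hence $\kappa$-a.e.\ on $M$. By fine continuity, $V1_N(z)=0$, a contradiction.
\end{proof}

Let $\tau(x,y):=(G(x,y),G(y,x))$. Given a sequence $(\xi_i)$ in $X$, we say that $k\in\nat$ \emph{distinguishes} $i,j\in\nat\setminus\{k\}$ if $\tau(\xi_k,\xi_i)\ne\tau(\xi_k,\xi_j)$. A subset $I$ of a set $J\subset\nat$ is a \emph{module} of $J$ if no element of $J\setminus I$ distinguishes two elements of $I$. The set $J$ is \emph{prime} if it has no module $I\ne J$ with at least two elements.

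\begin{proposition}\label{sample}
Suppose that $\X$ has no cut, and let $\xi_1,\xi_2,\dots$ be independent random points with law $\kappa/\kappa(X)$. Then almost surely $\nat$ is prime.
\end{proposition}

\begin{proof}
For points $a\ne b$ in $X$, let $M_1:=\{z\colon\tau(z,a)\ne\tau(z,b)\}$,
\begin{equation*}
M_{n+1}:=M_n\cup\bigl\{z\colon\kappa(\{x\in M_n\colon\tau(z,x)\ne\tau(z,a)\})>0\bigr\}\und M:=\bigcup\nolimits_nM_n.
\end{equation*}
By (\ref{separate}), $\kappa(M_1)>0$. If $z\notin M$, then $G(z,x)=G(z,a)$ and $G(x,z)=G(a,z)$ for almost every $x\in M$. So $\kappa(X\setminus M)=0$, by Lemma \ref{product}.

Now let $i\ne j$ and let us condition on $\xi_i=a$, $\xi_j=b$, where we may assume that $a\ne b$. Almost surely, the following holds for all $k\notin\{i,j\}$ and all $n$. The point $\xi_k$ belongs to $M$, and if $\xi_k\in M_{n+1}\setminus M_n$, there is an $l\notin\{i,j,k\}$ such that $\xi_l\in M_n$ and $k$ distinguishes $l$ and $i$.

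A module of $\nat$ which contains $i$ and $j$ contains every $k$ with $\xi_k\in M_1$. By induction, it contains every $k$ with $\xi_k\in M_n$, $n\in\nat$. So it is equal to $\nat$.
\end{proof}

The next lemma is a version of a compactness theorem of Ille \cite{Il}. We include a short proof.

\begin{lemma}\label{finite}
If $\nat$ is prime, then every finite set $S\subset\nat$ with $|S|\ge2$ is contained in a finite prime set.
\end{lemma}

\begin{proof}
Start from two different numbers and successively add numbers which distinguish two numbers already obtained. Those which can be reached in finitely many steps form a module, that is, every number can be reached. So there is a finite set $J\supset S$ with the following property:
\begin{itemize}
\item[($\ast$)] Every module of $J$ containing two elements of $S$ contains $S$.
\end{itemize}
Let $J$ be a minimal set of this kind, and let $I$ be a module of $J$ with $|I|\ge2$.

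Assume that $|I\cap S|\le1$. We choose $i\in I$ with $I\cap S\subset\{i\}$ and define $J_0:=(J\setminus I)\cup\{i\}$. If $I_0$ is a module of $J_0$, then $I_0$ (if $i\notin I_0$) or $I_0\cup I$ (if $i\in I_0$) is a module of $J$ having the same intersection with $S$. So $J_0$ satisfies ($\ast$), contradicting the minimality of $J$.

Hence $|I\cap S|\ge2$ and $S\subset I$. Since modules of $I$ are modules of $J$, the set $I$ satisfies ($\ast$). Thus $I=J$.
\end{proof}

Finally, we need the following result of Loewy \cite{Lo}.

\begin{theorem}\label{loewy}
Let $\Gamma,\Gamma'$ be square matrices of order at least $4$ with equal corresponding principal minors. Suppose that $\Gamma$ is irreducible and that, for every partition of the index set into sets $I_1,I_2$ with at least two elements each, one of the blocks of $\Gamma$ indexed by $I_1\times I_2$ and $I_2\times I_1$ has rank at least $2$. Then $\Gamma'$ or its transpose equals $\Theta\Gamma\Theta^{-1}$ for some invertible diagonal matrix $\Theta$.
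\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Transposition does not change principal minors. So (2) implies (1), by Theorem \ref{general}.

Suppose that (1) holds. By Theorem \ref{general}, common clocks exist. We fix any one of them and take $(\xi_i)$ as in Proposition \ref{sample}. Almost surely, there is a finite prime set $J\supset\{1,2,3,4\}$, by Lemma \ref{finite}. Since $\nat$ has only countably many finite subsets, Theorem \ref{general} shows that, almost surely, $\Gamma:=\Gamma(\xi_J)$ and $\Gamma':=\Gamma'(\xi_J)$ have the same principal minors.

Because of its border of ones, $\Gamma$ is irreducible. Let $I_1,I_2$ be a partition of $J\cup\{0\}$ into sets with at least two elements, where $0\in I_2$. Then $I_1\ne J$, so $I_1$ is not a module of $J$. Hence some $k\in I_2\setminus\{0\}$ distinguishes two elements $i,j$ of $I_1$, that is, one of the matrices
\begin{equation*}
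\begin{pmatrix}1&G(\xi_i,\xi_k)\\1&G(\xi_j,\xi_k)\end{pmatrix},\qquad
\begin{pmatrix}1&1\\G(\xi_k,\xi_i)&G(\xi_k,\xi_j)\end{pmatrix}
\end{equation*}
is invertible. So Theorem \ref{loewy} applies. Looking at the border we see that $\Theta$ is a multiple of the identity. Thus, almost surely, $\Gamma'$ is $\Gamma$ or the transpose of $\Gamma$.

If both (\ref{same}) and (\ref{dual}) failed, then, with positive probability,
\begin{equation*}
G'(\xi_1,\xi_2)\ne G(\xi_1,\xi_2)\und G'(\xi_3,\xi_4)\ne G(\xi_4,\xi_3).
\end{equation*}
This has just been excluded. So (2) holds.

Clearly, (\ref{dual}) means that $\int f_1\,V'f_2\,d\kappa=\int f_2\,Vf_1\,d\kappa$ for all Borel functions $f_1,f_2\ge0$, which is the asserted duality. Finally, suppose that (\ref{same}) holds, and let $f\ge0$ be a bounded Borel function. Then $Vf=V'f$ $\kappa$-a.e. For every $a>0$, the set $\{V'f<a<Vf\}$ is therefore a $\kappa$-null set. Since $Vf$ is lower semicontinuous, it is finely open for $\X'$, and hence empty. By symmetry, $V=V'$. A bounded potential kernel determines the resolvent. So the time changed processes have the same law and $\E=\E'$. The weights agree on the potentials $Vf$, and hence on $\E$.
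\end{proof}

\begin{remark}{\rm
Irreducible matrices with equal principal minors which do not satisfy Loewy's rank condition are related by partial transpositions; see \cite{CGGR}. Example \ref{ex-cut} below is a probabilistic counterpart of such an operation.
}\end{remark}

\section{Applications and examples}\label{sec-appl}

\begin{proposition}\label{no-cut}
In each of the following cases, $\X$ has no cut:
\begin{itemize}
\item[\rm (a)] $X$ is connected and the paths of $\X$ are continuous on $[0,\zeta)$.
\item[\rm (b)] $\X$ is a L\'evy process on $\real^d$, possibly killed at a constant rate.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $X_1,X_2$ form a cut. Then there is a probability measure $\rho$ such that $P_{X_2}(x,\cdot)=\vp(x)\rho$ for $x\in X_1$, where $\vp:=p_{X_2}$.

(a) Assume that $\vp(x)>0$ for some $x\in X_1$, and let $D:=D_{X_2}$. Then $D>0$ $P^x$-a.s., and $\rho$ has no atoms, by (P). For every $t\ge0$, every event $F$ determined by the past up to time $t$ and every Borel set $B$, the Markov property gives
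\begin{equation*}
P^x(F\cap[t<D<\infty,\ X_D\in B])=\rho(B)\,P^x(F\cap[t<D<\infty]).
\end{equation*}
The sets $F\cap[t<D]$ form an $\cap$-stable generator of the strict past of $D$. So, given $[D<\infty]$, the point $X_D$ has law $\rho$ and is independent of $X_{D-}$. This is impossible, since $X_{D-}=X_D$. Hence $1_{X_2}=p_{X_2}\in\E$, and $X_2$ is open. By symmetry, $X_1$ is open, contradicting the connectedness of $X$.

(b) If $B$ has Lebesgue measure $|B|=0$, then $\int U1_B(x)\,dx=0$, and hence $U1_B=0$ by lower semicontinuity. So $U(x,dy)=u(y-x)\,dy$ for some function $u\ge0$, and the finely open sets $X_1,X_2$ have positive Lebesgue measure. By the strong Markov property, $u(y-x)=\vp(x)b(y)$ a.e.\ on $X_1\times X_2$, where $b$ is a density of $\rho U$. By transience, $y\mapsto\int_Fu(y-x)\,dx$ is bounded for every bounded Borel set $F$. So $\vp=0$ a.e.\ on $X_1$, or $b$ is essentially bounded on $X_2$. Arguing in the same way on $X_2\times X_1$ we find $\beta<\infty$ such that
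\begin{equation*}
u(y-x)\le\beta\qquad\mbox{a.e.\ on }(X_1\times X_2)\cup(X_2\times X_1).
\end{equation*}
By Fubini's theorem, almost every $h\in\{u>\beta\}$ belongs to the closed group of all $h$ for which $X_1+h=X_1$ up to a null set. This group is not $\real^d$, so it is a null set. Hence $u\le\beta$ almost everywhere. For the open ball $B_r$ of radius $r$ about $0$, we conclude that $U1_{B_r}\le\beta|B_r|\,p_{B_r}$. Dividing by $|B_r|$ and letting $r\to0$ we get $u=0$ almost everywhere, by Lemma \ref{small}. This is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one-point}]
We have $p'_W(o)=p_W(o)>0$ for every open $W\ne\emptyset$. So evaluation at $o$ is a weight for both processes, and the two capacities agree on compact sets, by (\ref{red}). By Theorem \ref{main}, it suffices to exclude (\ref{dual}).

Suppose that (\ref{dual}) holds, and let $W$ be an open neighborhood of $o$. By Lemma \ref{approx}, $p_W=\lim_kVf_k$ with functions $f_k\ge0$ vanishing outside $W$, and $\kappa(f_k)=Vf_k(o)\to1$. Therefore
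\begin{equation*}
\int p_W\,d\kappa=\lim_{k\to\infty}\int f_k\,V'1\,d\kappa\ge\inf\nolimits_WV'1.
\end{equation*}
As $W$ shrinks to $o$, the left side tends to $0$, by Lemma \ref{small}. By lower semicontinuity, the right side tends to $V'1(o)=\kappa(X)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{levy}]
Let $\X,\X'$ be obtained by killing $Y,Y'$ at rate $q$. Their potential kernels are given by integrable densities $u,u'$. So they are strong Feller, and both processes are nice. The weight $\ell(w):=q\int w(x)\,dx$ yields the $q$-capacity, by (\ref{c-nu}), and $m$ is Lebesgue measure. If $h>0$ is bounded and integrable, the time integrals of $h$ along the two processes form a common clock, with $G(x,y)=u(y-x)$ and $G'(x,y)=u'(y-x)$. By Theorem \ref{main} and Proposition \ref{no-cut}, the capacities agree if and only if $u'(z)=u(z)$ a.e.\ or $u'(z)=u(-z)$ a.e. It remains to recall that $u$ has the Fourier transform $1/(q+\Psi)$, where $\Psi$ is the L\'evy exponent of $Y$.
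\end{proof}

\begin{example}{\rm
The only pairs $(\X',\ell')$ on $\real^d\times\real$ having the thermal capacity are, up to a time change, those of the heat equation and of the adjoint heat equation.

Similarly, consider $\Delta+b\cdot\nabla$ on $\real^d$, $d\ge3$, where the vector field $b$ is smooth, divergence free and has compact support, and let $m$ be Lebesgue measure. Then the capacity determines $b$ up to \emph{one} sign. If $b$ consists of two vortices, however far apart, reversing only one of them changes the capacity of some compact set.
}\end{example}

\begin{example}\label{ex-sum}{\rm
The identity (\ref{sum}) is much weaker than equality of the capacities. Let $d\ge2$, $0<\alpha<2$, $q>0$ and $\Psi(\xi):=|\xi|^\alpha$. Let $a\ne0$ be any odd smooth real function with compact support in $\real^d\setminus\{0\}$, and define $\Psi'$ by
\begin{equation*}
\frac1{q+\Psi'}=\frac1{q+\Psi}+i\ve a.
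\end{equation*}
Then $\Psi'-\Psi$ is smooth, has compact support in $\real^d\setminus\{0\}$ and is $O(\ve)$ together with each of its derivatives. So $\Psi'(\xi)-\Psi(\xi)=\int(1-e^{i\xi\cdot z})j(z)\,dz$ for a real Schwartz function $j$ satisfying $|j(z)|\le O(\ve)|z|^{-d-\alpha}$. Hence $\Psi'$ is a L\'evy exponent if $\ve>0$ is small. The two $q$-potential densities differ by an odd Schwartz function. So (\ref{sum}) holds, and points are polar for both processes, their densities being unbounded. By Corollary \ref{levy}, the $q$-capacities are different.
}\end{example}

\begin{example}\label{ex-points}{\rm
Theorem \ref{main} fails without (P). Brownian motion on $\real$ with drift $b>0$ is nice and has no cut, and $\ell(w):=\lim_{x\to-\infty}w(x)$ is a weight. For every clock, $G(x,y)=1\wedge e^{-2b(x-y)}$. However, $c(K)=1$ for every compact $K\ne\emptyset$, whatever the value of $b$.
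}\end{example}

\begin{example}\label{ex-cut}{\rm
Theorem \ref{main} may fail if there is a cut, even for irreducible processes. Let $X$ be the disjoint union of two copies $X_1,X_2$ of the two-dimensional torus. On $X_i$, let $\X$ move as Brownian motion with constant drift $b_i\ne0$. At rate $1$ it jumps to a uniformly distributed point of the other torus, and at rate $1$ it is killed. Let $\ell$ be integration with respect to the Haar measure on both tori, and define $\X'$ by replacing $b_1$ with $-b_1$.

Every sojourn in $X_1$ starts at a uniformly distributed point, and its path is independent of the other sojourns. Reversing these paths turns $\X$ into $\X'$ without changing which open sets are visited. So $c=c'$. For the common clock $t\wedge\zeta$, the function $G'$ is the transpose of $G$ on $X_1\times X_1$ and equals $G$ elsewhere. Since $G$ is not symmetric on either torus, neither (\ref{same}) nor (\ref{dual}) holds.
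}\end{example}

\begin{thebibliography}{99}

\bibitem{BB} L.~Beznea and N.~Boboc, Strongly supermedian kernels and Revuz measures, \emph{Ann.\ Probab.} 29 (2001), 418--436.

\bibitem{BH} J.~Bliedtner and W.~Hansen, \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage}, Springer, Berlin, 1986.

\bibitem{BG} R.\,M.~Blumenthal and R.\,K.~Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, New York, 1968.

\bibitem{BGM} R.\,M.~Blumenthal, R.\,K.~Getoor and H.\,P.~McKean, Markov processes with identical hitting distributions, \emph{Illinois J.\ Math.} 6 (1962), 402--420.

\bibitem{CGGR} A.~Chatterjee, S.~Ghosh, R.~Gurjar and R.~Raj, Characterizing and testing principal minor equivalence of matrices, \emph{Electron.\ Colloq.\ Comput.\ Complexity}, Report 150 (2024).

\bibitem{Ch} G.~Choquet, Theory of capacities, \emph{Ann.\ Inst.\ Fourier} 5 (1954), 131--295.

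\bibitem{Fi} P.\,J.~Fitzsimmons, Markov processes with equal capacities, \emph{J.\ Theoret.\ Probab.} 12 (1999), 271--292.

\bibitem{FG} P.\,J.~Fitzsimmons and R.\,K.~Getoor, Smooth measures and continuous additive functionals of right Markov processes, in: \emph{It\^o's Stochastic Calculus and Probability Theory}, Springer, Tokyo, 1996, 31--49.

\bibitem{Ge} R.\,K.~Getoor, \emph{Excessive Measures}, Birkh\"auser, Boston, 1990.

\bibitem{Gl} J.~Glover, Markov processes with identical hitting probabilities, \emph{Trans.\ Amer.\ Math.\ Soc.} 275 (1983), 131--142.

\bibitem{GHR} J.~Glover, W.~Hansen and M.~Rao, Capacities of symmetric Markov processes, in: \emph{Seminar on Stochastic Processes 1987}, Birkh\"auser, Boston, 1988, 159--170.

\bibitem{HN} W.~Hansen and I.~Netuka, Nearly hyperharmonic functions are infima of excessive functions, arXiv preprint, September 2018.

\bibitem{Il} P.~Ille, Graphes ind\'ecomposables infinis, \emph{C.\,R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.} 318 (1994), 499--503.

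\bibitem{Ka} M.~Kac, Probabilistic methods in some problems of scattering theory, \emph{Rocky Mountain J.\ Math.} 4 (1974), 511--537.

\bibitem{Lo} R.~Loewy, Principal minors and diagonal similarity of matrices, \emph{Linear Algebra Appl.} 78 (1986), 23--64.

\end{thebibliography}

\end{document}
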